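\documentclass[reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb R}
\def\P{\mathbb P}
\def\PP{\mathcal P}
\def\KK{\mathcal K}
\def\MM{\mathcal M}
\def\md{\mathrm d}
\def\e{\varepsilon}
\def\k{\kappa}
\def\su{\subseteq}
\DeclareMathOperator{\conv}{conv}

\title{Kendall's problem for Poisson--Laguerre tessellations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60D05; Secondary 52A40, 60F10, 60G55}
\keywords{Poisson--Laguerre tessellation, Kendall's problem, typical cell, limit shape, symmetry breaking}

\begin{document}

\begin{abstract}
We determine the shape of the typical cell of a Poisson--Laguerre tessellation conditioned to have large volume. Suppose that the intensity of generators of weight at most $t$ varies regularly with exponent $\alpha/2$. If $\alpha\ge1$, large cells are asymptotically spherical for every lower tail of the weights. If $\alpha<1$, as for independent identically distributed weights, this holds under a regularity condition on the lower tail and can fail without it. For a planar counterexample we compute the limit shape. We also find the logarithmic asymptotics of the volume tail, and we solve the problem for the $\beta$-, $\beta'$- and Gaussian-Voronoi tessellations and for sections of Poisson--Voronoi tessellations.
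\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

A Laguerre tessellation divides space among weighted generators, with smaller weights claiming larger cells. Its Poisson version was developed in \cite{LZ} for independent identically distributed weights and in \cite{GW} for weight measures of infinite mass. The second class contains the $\beta$-, $\beta'$- and Gaussian-Voronoi tessellations, and with them the sections of Poisson--Voronoi tessellations \cite{GKTsec}. This paper asks what a cell of such a tessellation looks like when its volume is large.

The question goes back to D.~G.~Kendall, who conjectured that a cell of large area in an isotropic Poisson line tessellation is nearly circular; see the foreword of \cite{SKM}. For Laguerre cells it has a new feature, because there are two ways for a cell to become large. Its generator can have a very negative weight, or it can be surrounded by a region without competitors. Either mechanism alone produces a ball. We show that the two together need not.

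We describe the weights by the intensity $N(t)$ of generators of weight at most $t$, and say that the model has index $\alpha$ if $N$ varies regularly at $+\infty$ with exponent $\alpha/2$. Identically distributed weights have index $0$. In every dimension $d\ge2$ we prove the following.
\begin{enumerate}
\item Theorem~\ref{thm:tail} gives the logarithmic asymptotics of the volume tail of the typical cell, for every index and every lower tail.
\item Theorem~\ref{thm:round} shows that large cells are asymptotically spherical whenever $\alpha\ge1$. The same holds for $\alpha<1$ if the lower tail is regular, and for the $\beta$-, $\beta'$- and Gaussian models.
\item Theorem~\ref{thm:fail} shows that the threshold $\alpha=1$ is sharp. For every $\alpha<1$ there is a model whose large cells, along a sequence of volumes, stay away from all balls. Theorem~\ref{thm:egg} identifies the limit shape for a planar model with identically distributed weights.
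\end{enumerate}

Kendall's conjecture was proved by Kovalenko \cite{Kov} and extended to Poisson hyperplane tessellations in all dimensions by Hug, Reitzner and Schneider \cite{HRShyp}. The result closest to ours is their theorem that large Poisson--Voronoi cells are nearly spherical \cite{HRSvor}, which is the case of constant weights. Hug and Schneider \cite{HS} reduced a general form of the problem to isoperimetric inequalities, for hyperplane processes whose intensity is homogeneous in the distance from the origin. Among weighted models, Gusakova, Kabluchko and Th\"ale \cite{GKT3} solved the problem for the simplices of the dual $\beta$-Delaunay tessellation, and Schulte and \v Svarc Petr\'akov\'a \cite{SP} obtained point process limits for large inradii of Poisson--Laguerre cells. We know of no earlier result on the shape of Laguerre cells of large volume with nonconstant weights.

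The obstacle to applying \cite{HS} is that a generator of weight $-r^2$ carries its own length scale. It wins almost all of the ball of radius $r$ at no further cost, so the bounding hyperplanes of its cell do not have a homogeneous intensity. We keep the isoperimetric point of view of \cite{HRSvor,HS}, but work with a family of functionals indexed by $r$. Pushing a supporting hyperplane a small distance $x$ beyond the free ball costs an amount of order $x^{(\alpha+1)/2}$. This is convex in $x$ for $\alpha\ge1$. For $\alpha<1$ it is concave, and it becomes cheaper to put all the extra volume on one side. To reduce the probabilistic problem to these functionals we must localize the cell for arbitrary weights. For this we use the cover time of Bhattacharjee and Gusakova \cite{BG}, and we adapt the net argument by which Bhattacharjee, Gusakova and Hirsch \cite{BGH} bound its tail.

Section~\ref{sec:mod} defines the model and contains the statements. Section~\ref{sec:pre} collects estimates for the cell of a single generator. The volume tail is treated in Section~\ref{sec:tail}, the spherical cases in Section~\ref{sec:round}, and the counterexamples in Section~\ref{sec:fail}. Two computations are placed in the appendices.

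\section{Model definition and main results}
\label{sec:mod}

Let $d\ge2$. We write $B$ for the closed unit ball of $\R^d$, $\k_d$ for its volume, and $|K|$ for the volume of a set $K$. A convex body is a compact convex set with interior points, and $s_K$ is its support function. Convex bodies are compared in the Hausdorff metric. Integrals $\md\theta$ refer to the surface measure on $S^{d-1}$, of total mass $d\k_d$. We put $x_\pm=\max\{\pm x,0\}$. The positive constants $c,C$ may change from line to line.

\subsection{Poisson input and typical cell}
Let $F$ be a nonzero Borel measure on $\R$ and put $N(t):=F((-\infty,t])$. Except in the $\beta'$-model introduced below, we assume
\begin{equation}\label{eq:F}
\int_{(-\infty,t]}(1+|h|)^{d/2}\,F(\md h)<\infty\qquad\text{for all }t\in\R.
\end{equation}
This is the usual existence condition \cite{LZ,GW}. We say that $F$ has \emph{index} $\alpha\ge0$ if $N(xt)/N(t)\to x^{\alpha/2}$ as $t\to\infty$, for every $x>0$.

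Let $\PP$ be a Poisson process on $\R^d\times\R$ with intensity measure $\md v\,F(\md h)$. The Laguerre cell of an additional generator $(0,h)$ is
\[
Z_h:=\big\{u\in\R^d:\ \|u\|^2+h\le\|u-v\|^2+h'\ \text{ for all }(v,h')\in\PP\big\}.
\]
It is closed and convex, and it decreases as $h$ increases. By Mecke's formula, the \emph{typical cell} $Z$, centred at its generator, and its weight $H$ have the joint law
\begin{equation}\label{eq:typ}
\P\big((H,Z)\in\cdot\,\big)=\frac1\gamma\int\P\big((h,Z_h)\in\cdot\,,\ \operatorname{int}Z_h\ne\varnothing\big)\,F(\md h).
\end{equation}
The normalizing constant $\gamma>0$ is the intensity of cells. It is finite for all measures considered here, by Corollary~\ref{cor:cover} or, in the $\beta'$-model, by \cite{GKTsec}.

Three families have their own names \cite{GKTsec}. The \emph{$\beta$-Voronoi} tessellation has a weight density proportional to $h^\beta$ on $(0,\infty)$, with $\beta>-1$. The \emph{$\beta'$-Voronoi} tessellation has a density proportional to $(-h)^{-\beta}$ on $(-\infty,0)$, with $\beta>d/2+1$. The \emph{Gaussian-Voronoi} tessellation has a density proportional to $e^{ah}$ on $\R$, with $a>0$.

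\subsection{Large cells}
For $R>0$ put
\[
A_R:=\{|Z|\ge\k_dR^d\},\qquad \P_R:=\P(\,\cdot\mid A_R).
\]
We measure the deviation of a convex body from a ball by
\[
\vartheta(K):=\inf\{\e\ge0:\ \rho B\su K\su(1+\e)\rho B\text{ for some }\rho>0\},\qquad
\vartheta^*(K):=\inf_{z\in\R^d}\vartheta(K-z).
\]
The model has the \emph{Kendall property} if $\P_R(\vartheta(Z)>\e)\to0$ as $R\to\infty$, for every $\e>0$. Our positive results use $\vartheta$, so the limiting ball is centred at the generator. Our negative results use $\vartheta^*$, so they exclude balls with any centre.

\subsection{Cost functionals}
Let $F$ have index $\alpha$. The scale of all large deviations below is
\[
V(R):=R^dN(R^2).
\]
The cost of a weight at most $-r^2$ is the nondecreasing function
\[
\psi(r):=\big(-\log N(-r^2)\big)_+\in[0,\infty]\quad(r>0),\qquad\psi(0):=0.
\]
The cost of keeping competitors out of a convex body is described by
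\begin{equation}\label{eq:G}
\Psi_r(K):=\int_{S^{d-1}}G_r(s_K(\theta))\,\md\theta,\qquad
G_r(p):=\int_0^\infty\rho^{d-1}\big(2\rho p-\rho^2-r^2\big)_+^{\alpha/2}\,\md\rho,
\end{equation}
where $x_+^0$ means $\mathbf 1\{x>0\}$. Let $\KK$ be the set of convex bodies of volume at least $\k_d$, and define
\[
J(r):=\inf_{K\in\KK}\Psi_r(K),\qquad
I(R):=\inf_{0\le r\le1}\Big(\frac{\psi(rR)}{V(R)}+J(r)\Big)\le J(0).
\]

\subsection{Main results}
The first theorem says that a large cell arises from the cheapest combination of the two costs.

\begin{theorem}[Volume tail]\label{thm:tail}
If $F$ has index $\alpha$, then
$\log\P(A_R)=-V(R)\big(I(R)+o(1)\big)$ as $R\to\infty$.
\end{theorem}

The second theorem gives the cases in which the limit shape is a ball.

\begin{theorem}[Spherical limit shape]\label{thm:round}
The Kendall property holds in each of the following cases.
\begin{enumerate}
\item $F$ has index $\alpha\ge1$.
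\item $F$ has index $\alpha\ge0$, and $\psi(R)/V(R)$ has a limit $\ell\in[0,\infty]$.
\item The tessellation is a $\beta$-, $\beta'$- or Gaussian-Voronoi tessellation.
\end{enumerate}
\end{theorem}

For identically distributed weights, $V(R)$ is asymptotic to a multiple of $R^d$. Part (2) then applies if the radius $\sqrt{h_-}$ is bounded or has a log-normal, gamma, Weibull or Pareto law, subject to \eqref{eq:F}. For sections no condition on the tail is needed.

\begin{corollary}[Sections]\label{cor:sec}
Let $k\ge1$, and consider a Poisson--Laguerre tessellation of $\R^{d+k}$ whose weight measure is finite and satisfies $\int h_-^{(d+k)/2}F(\md h)<\infty$. Its intersection with $\R^d$ has the Kendall property.
\end{corollary}

The counterexamples have dyadic radii. For $r>0$, let $\lceil r\rceil_2$ be the smallest of the numbers $1,2,4,\dots$ that is at least $r$. For $0\le\alpha<1$ put $b:=J(1/2)/2$, which is positive by Lemma~\ref{lem:cost}, and define $F_\alpha$ by
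\begin{equation}\label{eq:ex}
N(t)=\max\{1,t\}^{\alpha/2}\quad(t\ge0),\qquad
N(-r^2)=\exp\big(-b\lceil r\rceil_2^{\,d+\alpha}\big)\quad(r>0).
\end{equation}
This measure satisfies \eqref{eq:F} and has index $\alpha$. In particular, $F_0$ is a probability measure on $\{0,-1,-4,-16,\dots\}$. For $R\ge1$ the ratio $\psi(R)/V(R)$ stays between two positive constants, but it does not converge.

\begin{theorem}[Failure of the Kendall property]\label{thm:fail}
Let $0\le\alpha<1$ and $F=F_\alpha$. For every $\tau>1$ sufficiently close to $1$ there is $\e>0$ such that
\[
\lim_{k\to\infty}\P_{\tau2^k}\big(\vartheta^*(Z)>\e\big)=1.
\]
\end{theorem}

Thus all weight measures of index $\alpha$ have the Kendall property if and only if $\alpha\ge1$.

In the plane the limit shape is the unit disc with a single bulge. For $0<\lambda\le1/2$ and $0\le\phi\le\pi$, put
\begin{equation}\label{eq:egg}
y(\phi):=\lambda\sin^2\phi,\qquad
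\theta(\phi):=\int_0^\phi\frac{2y(x)}{1-y(x)^2}\,\md x,\qquad
s(\theta(\phi)):=\frac1{\sqrt{1-y(\phi)^2}}.
\end{equation}
Then $\theta(\pi)<2\pi$, and we put $s:=1$ on the rest of the circle. Appendix~\ref{apx:egg} shows that $s$ is the support function of a convex body $E_\lambda$.

\begin{theorem}[Planar limit shape]\label{thm:egg}
Let $d=2$ and $F=F_0$. For every $\tau>1$ sufficiently close to $1$ there is a unique $\lambda\in(0,1/2]$ with $|E_\lambda|=\pi\tau^2$. Under $\P_{\tau2^k}$, the body $2^{-k}Z$ converges in distribution to a uniform random rotation of $E_\lambda$ about the origin.
\end{theorem}

\begin{remark}[Explicit constants]
Suppose that $\psi(R)/V(R)\to\infty$, as happens when the weights are bounded below. Since $J$ is continuous, $I(R)\to J(0)$. Proposition~\ref{pr:iso} gives
\[
J(0)=\Psi_0(B)=d\k_d\,2^{d+\alpha}\,\mathrm B\big(d+\tfrac\alpha2,1+\tfrac\alpha2\big),
\]
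where $\mathrm B$ is the beta function. For $\alpha=0$ this is the Voronoi constant $2^d\k_d$. For a planar section of the unit-intensity Poisson--Voronoi tessellation of $\R^3$ it gives $\log\P(A_R)\sim-2\pi^2R^3$.
\end{remark}

\begin{remark}[Scope]
Unlike \cite{HRSvor}, we give no explicit rate for the convergence of the shape. When $\alpha<1$ and $\psi/V$ oscillates, Corollary~\ref{cor:var} reduces the problem to the minimization of $\Psi_r$. We find the nonspherical minimizers only for $d=2$, $\alpha=0$ and $r$ close to $1$.
\end{remark}

\section{Preliminary results}
\label{sec:pre}

\subsection{Containment probabilities}
A convex body $K$ lies in $Z_h$ exactly when no $(v,h')\in\PP$ satisfies $h'<h+2s_K(v)-\|v\|^2$. Polar coordinates give
\begin{equation}\label{eq:void}
\P(K\su Z_h)=e^{-\Phi_h(K)},\qquad
\Phi_h(K):=\int_{S^{d-1}}\int_0^\infty\rho^{d-1}N\big(h+2\rho s_K(\theta)-\rho^2\big)\,\md\rho\,\md\theta.
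\end{equation}
Atoms of $F$ do not affect this formula, because for fixed $\theta$ they are met for only countably many $\rho$. The functional $\Psi_r$ is the scaling limit of $\Phi_h$.

\begin{lemma}[Scaling limit]\label{lem:scal}
Let $F$ have index $\alpha$, and fix $h_0\ge0$ and $M>0$. As $R\to\infty$,
\[
\frac{\Phi_{h_0-r^2R^2}(RK)}{V(R)}\longrightarrow\Psi_r(K),
\]
uniformly in $r\in[0,1]$ and in convex bodies $K\su MB$.
\end{lemma}

The proof is in Appendix~\ref{apx:pre}. We next record the elementary properties of the limit.

\begin{lemma}[Properties of the cost]\label{lem:cost}
\leavevmode
\begin{enumerate}
\item[(i)] We have $G_r(p)=0$ for $p\le r$. There are constants $c_j=c_j(d,\alpha)>0$ such that
\begin{equation}\label{eq:Gsum}
G_r(p)=\sum_{\substack{0\le j\le d-1\\ j\text{ even}}}c_j\,p^{d-1-j}\,(p^2-r^2)^{(\alpha+1+j)/2}\qquad\text{for }p>r.
\end{equation}
Hence $\Psi_r(K)$ is continuous in $(r,K)$ and nonincreasing in $r$. It vanishes exactly when $K\su rB$, and $\Psi_{tr}(tK)=t^{d+\alpha}\Psi_r(K)$ for $t>0$.
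\item[(ii)] For every $x$, the set $\{(r,K)\in[0,1]\times\KK:\Psi_r(K)\le x\}$ is compact. The infimum $J(r)$ is attained, and $J$ is continuous and nonincreasing on $[0,1]$. It is positive on $[0,1)$, and $J(1)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $p\le r$ we have $2\rho p-\rho^2-r^2\le-(\rho-r)^2$. For $p>r$, put $q=\sqrt{p^2-r^2}$ and substitute $\rho=p+qx$. This gives
\[
G_r(p)=q^{\alpha+1}\int_{-1}^1(p+qx)^{d-1}(1-x^2)^{\alpha/2}\,\md x.
\]
The odd powers of $x$ integrate to zero, which proves \eqref{eq:Gsum} and (i).

If $K$ contains a point of norm $m$, then $s_K\ge m/2$ on a spherical cap of fixed size. For $r\le1$ this gives $\Psi_r(K)\ge cG_1(m/2)$, which tends to infinity with $m$. Compactness now follows from Blaschke's selection theorem. The assertions about $J$ follow from compactness and (i).
\end{proof}

\subsection{Cover time}
As in \cite{BG,BGH}, the \emph{cover time} of the cell is
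\[
T_h:=\sup_{u\in Z_h}\big(\|u\|^2+h\big),\qquad\sup\varnothing:=-\infty.
\]
If $Z_h\ne\varnothing$, then $T_h\ge h$ and $Z_h\su\sqrt{T_h-h}\,B$. We write $T$ for the cover time of the typical cell. The tail bound in \cite[Section~3.1]{BGH} concerns generators that lie in their own cells. The following version has no such restriction.

\begin{proposition}[Tail of the cover time]\label{pr:cover}
Let $t>0$ satisfy $t^{d/2}N(t/2)\ge1$. Then for every $h\in\R$,
\[
\P(T_h>t)\le C(1+h_-/t)^{d/2}\exp\big(-c\,t^{d/2}N(t/2)\big),
\]
where $c$ and $C$ depend only on $d$.
\end{proposition}

\begin{proof}
Put $t_j=2^jt$. If $T_h>t$, there are $j\ge0$ and $u\in Z_h$ with $t_j<\|u\|^2+h\le2t_j$. Cover the ball $\sqrt{2t_j+h_-}\,B$ by at most $C(1+h_-/t)^{d/2}$ balls of radius $\sqrt{t_j}/3$, and let $D$ be one that contains $u$. A generator $(v,h')\in D\times(-\infty,t/2]$ would satisfy
\[
\|u-v\|^2+h'\le\tfrac49t_j+\tfrac12t_j<\|u\|^2+h.
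\]
So $\PP$ has no point in $D\times(-\infty,t/2]$. For a given $D$ this has probability $\exp(-\k_d3^{-d}t_j^{d/2}N(t/2))$. Summing over $D$ and $j$ proves the claim.
\end{proof}

To integrate this bound over the weight, we use the growth condition
\begin{equation}\label{eq:grow}
N(4t)=O\big(N(t)^4\big)\qquad\text{as }t\to\infty.
\end{equation}
It holds for every measure that has an index, and for the Gaussian model.

\begin{corollary}[Cover time of the typical cell]\label{cor:cover}
Assume \eqref{eq:grow}. Then $\gamma<\infty$. There is $t_*$ such that, for all $t\ge t_*$ and $w\ge0$,
\[
\P(H>-w,\ T>t)\le C(1+w/t)^{d/2}\exp\big(-c\,t^{d/2}N(t/2)\big).
\]
\end{corollary}

\begin{proof}
Again put $t_j=2^jt$. Split the weights into the interval $(-w,2t]$ and the intervals $(t_j,2t_j]$ with $j\ge1$. If $h>t_j$ and $Z_h\ne\varnothing$, then $T_h>t_j$. Proposition~\ref{pr:cover} therefore gives
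\[
\int_{(-w,\infty)}\P(T_h>t)\,F(\md h)\le C(1+w/t)^{d/2}\sum_{j\ge0}N(2t_j)\exp\big(-c\,t_j^{d/2}N(t_j/2)\big).
\]
By \eqref{eq:grow}, $N(2t_j)\le C\exp(N(t_j/2))$. For large $t$ this factor is absorbed by halving $c$, and the series is at most $C\exp(-c\,t^{d/2}N(t/2))$. Finally, $\gamma$ is at most $N(t)$ plus the left-hand side with $w=0$.
\end{proof}

\subsection{Generators of very negative weight}
Blaschke's selection theorem shows that for every $\e>0$ there is $\delta\in(0,1)$ such that, for all convex bodies $K$ and all $R>0$,
\begin{equation}\label{eq:stab}
K\su(1+\delta)^2RB\quad\text{and}\quad|K|\ge\k_dR^d\qquad\Longrightarrow\qquad\vartheta(K)\le\e.
\end{equation}
We use this to dispose of all weights below $-R^2$.

\begin{lemma}[Strong generators have round cells]\label{lem:strong}
Let $\e\in(0,1)$.
\begin{enumerate}
\item[(i)] As $r\to\infty$, $\P\big((1-\e)rB\su Z_{-r^2}\su(1+\e)rB\big)\to1$.
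\item[(ii)] As $R\to\infty$, $\sup_{r\ge R}\P\big(\vartheta(Z_{-r^2})>\e\ \big|\ |Z_{-r^2}|\ge\k_dR^d\big)\to0$.
\end{enumerate}
In particular, $\P_R(H\le-R^2,\ \vartheta(Z)>\e)\to0$.
\end{lemma}

\begin{proof}
(i) Since $-r^2+2\rho(1-\e)r-\rho^2\le-\e(r^2+\rho^2)$, we have
\begin{equation}\label{eq:inner}
\Phi_{-r^2}\big((1-\e)rB\big)\le d\k_d\int_0^\infty\rho^{d-1}N\big(-\e(r^2+\rho^2)\big)\,\md\rho.
\end{equation}
This tends to zero by \eqref{eq:F} and dominated convergence. For the outer inclusion, Proposition~\ref{pr:cover} gives, for large $r$,
\begin{equation}\label{eq:outer}
\P\big(Z_{-r^2}\not\su(1+\e)rB\big)\le\P(T_{-r^2}>\e r^2)\le C_\e\exp(-c_\e r^d).
\end{equation}

(ii) Take $\delta$ from \eqref{eq:stab}. Apply (i) with a sufficiently small parameter. Uniformly in $r\ge(1+\delta)R$, it shows that with probability tending to one $Z_{-r^2}$ contains $RB$ and satisfies $\vartheta(Z_{-r^2})\le\e$.

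Now let $R\le r\le(1+\delta)R$. By \eqref{eq:stab}, a cell of volume at least $\k_dR^d$ with $\vartheta>\e$ is not contained in $(1+\delta)rB$. By \eqref{eq:outer}, this has probability at most $C\exp(-cR^d)$. The conditioning event has probability at least $\exp(-\Phi_{-R^2}(RB))$. For $R\ge1$,
\[
\Phi_{-R^2}(RB)=d\k_d\int_0^\infty\rho^{d-1}N\big(-(\rho-R)^2\big)\,\md\rho
\le d\k_dR^{d-1}\int_\R(1+|x|)^{d-1}N(-x^2)\,\md x,
\]
and the last integral is finite by \eqref{eq:F}. The conditional probability is therefore at most $C\exp(-cR^d+CR^{d-1})$. The final assertion follows from (ii) and \eqref{eq:typ}.
\end{proof}

\section{Volume tail: proof of Theorem~\ref{thm:tail}}
\label{sec:tail}

In this section $F$ has index $\alpha$. For a weight $h>-R^2$ and a convex body $K$, define the total cost
\[
\Lambda_R(h,K):=\frac{\psi(\sqrt{h_-})}{V(R)}+\Psi_{\sqrt{h_-}/R}(K/R).
\]
On $A_R\cap\{H>-R^2\}$ we have $\Lambda_R(H,Z)\ge I(R)$. We state matching bounds in terms of this cost, deduce the theorem, and then prove the bounds.

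\begin{proposition}[Lower bound]\label{pr:low}
We have $\P(A_R)\ge\exp\big(-V(R)(I(R)+o(1))\big)$.
\end{proposition}

\begin{proposition}[Upper bound]\label{pr:up}
Uniformly in $0\le x\le J(0)+1$,
\[
\P\big(A_R,\ H>-R^2,\ \Lambda_R(H,Z)\ge x\big)\le\exp\big(-V(R)(x-o(1))\big).
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
Proposition~\ref{pr:up} with $x=I(R)$ bounds the contribution of $H>-R^2$. For large $R$ the remaining weights satisfy
\begin{equation}\label{eq:heavy}
\P(H\le-R^2)\le\gamma^{-1}N(-R^2)=\gamma^{-1}e^{-\psi(R)},
\end{equation}
and $\psi(R)\ge V(R)I(R)$ because $J(1)=0$. Proposition~\ref{pr:low} completes the proof.
\end{proof}

Taking $x=I(R)+\eta$ instead shows that a large cell nearly minimizes the total cost.

\begin{corollary}[Variational principle]\label{cor:var}
For every $\eta>0$, as $R\to\infty$,
\[
\P_R\big(H>-R^2,\ \Lambda_R(H,Z)>I(R)+\eta\big)\longrightarrow0.
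\]
\end{corollary}

\subsection{Proof of Proposition~\ref{pr:low}}
Fix $h_0\ge0$ with $N(h_0)>0$. For $r\in[0,1]$, let $K_r\in\KK$ attain $J(r)$. By Lemma~\ref{lem:cost}, these bodies lie in a fixed ball. The weights $h\le h_0-r^2R^2$ have $F$-measure at least $\min\{1,N(h_0)\}e^{-\psi(rR)}$. For each such weight, \eqref{eq:void} and Lemma~\ref{lem:scal} give
\[
\P(RK_r\su Z_h)\ge\exp\big(-V(R)(J(r)+o(1))\big),
\]
uniformly in $r$. Insert this into \eqref{eq:typ} and optimize over $r$. \qed

\subsection{Proof of Proposition~\ref{pr:up}}
Write $V=V(R)$ and fix $\eta>0$. We first confine the rescaled cell to a compact family, then replace that family by a finite one, and finally integrate over the weight.

For $m\ge2$, Corollary~\ref{cor:cover} gives
\[
\P(H>-R^2,\ T>mR^2)\le C\exp(-c\,m^{d/2}V).
\]
Choose $m$ with $c\,m^{d/2}>J(0)+1$, so that this event can be discarded. On the rest of $A_R\cap\{H>-R^2\}$ we have $H\le mR^2$, and $Z/R$ belongs to the compact set
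\[
\KK':=\{K\in\KK:\ K\su\sqrt{m+1}\,B\}.
\]

Shrinking $K\in\KK'$ slightly about an interior point gives a body $K'\su\operatorname{int}K$ with $\Psi_r(K')\ge\Psi_r(K)-\eta$ for all $r\in[0,1]$. Every $L$ sufficiently close to $K$ contains $K'$ and satisfies $\Psi_r(L)\le\Psi_r(K)+\eta$ for all $r\in[0,1]$. By compactness there are bodies $K_1,\dots,K_n$ such that every $L\in\KK'$ contains some $K_i$ with
\[
\Psi_r(K_i)\ge\Psi_r(L)-2\eta\qquad\text{for all }r\in[0,1].
\]
Let $h>-R^2$ and $r=\sqrt{h_-}/R$, so that $Z_h\su Z_{-r^2R^2}$. For large $R$ and all $y\in\R$, \eqref{eq:void} and Lemma~\ref{lem:scal} give
\[
\P\big(Z_h/R\in\KK',\ \Psi_r(Z_h/R)\ge y\big)
\le\sum_{i:\,\Psi_r(K_i)\ge y-2\eta}e^{-\Phi_{-r^2R^2}(RK_i)}\le ne^{-V(y-3\eta)}.
\]

Take $y=x-\psi(\sqrt{h_-})/V$, and also use that a probability is at most one. The probability left to estimate is then at most
\begin{equation}\label{eq:mix}
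\frac n\gamma\,e^{-V(x-3\eta)}\int_{(-\infty,mR^2]}\min\big\{e^{\psi(\sqrt{h_-})},e^{xV}\big\}\,F(\md h).
\end{equation}
The weights with $\psi(\sqrt{h_-})=0$ contribute at most $N(mR^2)=O(V)$ to the integral. For the others, $e^{\psi(\sqrt{h_-})}=1/N(h)>1$. Since $F(\{h:N(h)\le z\})\le z$ for every $z>0$, they contribute at most
\[
\int_0^{e^{xV}}\min\{1,1/w\}\,\md w=1+xV.
\]
So the integral in \eqref{eq:mix} is $O(V)$. As $\eta$ was arbitrary, the proposition follows. \qed

\section{Spherical limit shape: proof of Theorem~\ref{thm:round}}
\label{sec:round}

Corollary~\ref{cor:var} turns the first two parts of the theorem into the following deterministic statement.

\begin{proposition}[Isoperimetric inequalities]\label{pr:iso}
\leavevmode
\begin{enumerate}
\item[(i)] If $r=0$, or if $\alpha\ge1$ and $r\in[0,1]$, then $B$ is the only minimizer of $\Psi_r$ on $\KK$.
\item[(ii)] Let $\alpha\ge0$ and $\ell\in[0,\infty)$. Every minimizer $(r,K)$ of $\ell r^{d+\alpha}+\Psi_r(K)$ on $[0,1]\times\KK$ has $K=B$.
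\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:round}(1) and (2)]
Fix $\e>0$. By Lemma~\ref{lem:strong} and Corollary~\ref{cor:var}, it is enough to exclude sequences $R_n\to\infty$, $r_n\in[0,1]$ and $K_n\in\KK$ with $\vartheta(K_n)>\e$ and
\begin{equation}\label{eq:seq}
\frac{\psi(r_nR_n)}{V(R_n)}+\Psi_{r_n}(K_n)\le I(R_n)+o(1).
\end{equation}
Since $I\le J(0)$, Lemma~\ref{lem:cost} lets us assume that $r_n\to r$ and $K_n\to K\in\KK$. Then $K\ne B$. Moreover, $I(R_n)\le\psi(r_nR_n)/V(R_n)+J(r_n)$, so \eqref{eq:seq} implies $\Psi_r(K)=J(r)$. For $\alpha\ge1$ this contradicts Proposition~\ref{pr:iso}(i), which proves (1).

In case (2), regular variation of $V$ gives $\psi(xR)/V(R)\to\ell x^{d+\alpha}$ for every fixed $x\in(0,1]$. If $\ell=\infty$, then \eqref{eq:seq} and the monotonicity of $\psi$ force $r=0$. This again contradicts Proposition~\ref{pr:iso}(i). If $\ell<\infty$, then
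\[
\liminf_{n\to\infty}\frac{\psi(r_nR_n)}{V(R_n)}\ge\ell r^{d+\alpha},\qquad
\limsup_{n\to\infty}I(R_n)\le\min_{0\le x\le1}\big(\ell x^{d+\alpha}+J(x)\big).
\]
Thus $(r,K)$ is a minimizer in Proposition~\ref{pr:iso}(ii), a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:round}(3)]
The $\beta$-model has index $2\beta+2$ and $\psi=\infty$ on $(0,\infty)$, so part (2) applies. For the other two models, fix $\e>0$ and take $\delta$ from \eqref{eq:stab}.

In the Gaussian model, Lemma~\ref{lem:strong}(i) gives $\P(A_R)\ge N(-4R^2)/(2\gamma)\ge e^{-CR^2}$ for large $R$. If $H>-R^2$ and $T\le\delta R^2$, then $Z\su\sqrt{1+\delta}\,RB$. So \eqref{eq:stab} and Corollary~\ref{cor:cover} give
\[
\P\big(A_R,\ H>-R^2,\ \vartheta(Z)>\e\big)\le\P(H>-R^2,\ T>\delta R^2)\le C\exp\big(-c\,e^{a\delta R^2/2}\big).
\]
This is $o(\P(A_R))$. The weights $H\le-R^2$ are covered by Lemma~\ref{lem:strong}.

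In the $\beta'$-model, the generators almost surely accumulate at every point of $\R^d\times\{0\}$. Hence $T_h\le0$, that is, $Z_{-r^2}\su rB$. In particular, $A_R$ forces $H=-r^2$ with $r\ge R$. If $r\le(1+\delta)R$, then $\vartheta(Z)\le\e$ on $A_R$ by \eqref{eq:stab}. The bound \eqref{eq:inner} involves $N$ only at negative arguments, and it tends to zero because $2\beta-2>d$. So Lemma~\ref{lem:strong}(i) remains valid, and it covers $r>(1+\delta)R$ as before.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sec}]
As observed in \cite{GKTsec,GW}, a generator $((v,w),h)\in\R^{d+k}\times\R$ acts on $\R^d$ like the generator $(v,h+\|w\|^2)$. The section is therefore a Poisson--Laguerre tessellation whose weight measure has the distribution function
\[
\k_k\int(t-h)_+^{k/2}\,F(\md h)\sim\k_kF(\R)\,t^{k/2}\qquad(t\to\infty).
\]
The moment assumption implies \eqref{eq:F} for this measure. Its index is $k\ge1$, so Theorem~\ref{thm:round}(1) applies.
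\end{proof}

\subsection{Proof of Proposition~\ref{pr:iso}}
Urysohn's inequality \cite{Sch} states that the spherical average of $s_K$ is at least $(|K|/\k_d)^{1/d}$. Let $g:\R\to\R$ be convex and nondecreasing, and strictly convex near $1$. Then $g$ has a supporting line at $1$ that has nonnegative slope and touches the graph only there. Integrating this line gives
\begin{equation}\label{eq:jen}
\frac1{d\k_d}\int_{S^{d-1}}g(s_K(\theta))\,\md\theta\ge g(1)\qquad\text{for }K\in\KK,
\end{equation}
with equality only if $s_K\equiv1$, that is, $K=B$.

(i) For $r=0$ apply \eqref{eq:jen} to $G_0(p)=G_0(1)p_+^{d+\alpha}$. Now let $\alpha\ge1$. Each summand in \eqref{eq:Gsum} is a product of nonnegative, nondecreasing, convex functions on $[r,\infty)$, and it vanishes at $r$. The summand with $j=0$ is strictly convex on $(r,\infty)$, since both of its factors have positive derivative. So \eqref{eq:jen} applies to $G_r$ when $r<1$. For $r=1$, a minimizer has $\Psi_1(K)=0$. Then $K\su B$, and hence $K=B$.

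(ii) If $\ell=0$, a minimizer has $\Psi_r(K)=0$. Then $K\su rB\su B$, and hence $K=B$. Let $\ell>0$ and put
\[
m:=\min_{0\le r\le1}\big(\ell r^{d+\alpha}+d\k_dG_r(1)\big).
\]
This is the least value attained with $K=B$, and $0<m\le\ell$. We claim that
\[
\ell r^{d+\alpha}+d\k_dG_r(p)\ge m\,p_+^{d+\alpha}\qquad\text{for all }r\ge0,\ p\in\R.
\]
For $p\le r$ this follows from $m\le\ell$. For $p>r$, the left-hand side is homogeneous of degree $d+\alpha$ in $(r,p)$, and the claim follows from the definition of $m$ applied to $r/p$. Now put $p=s_K(\theta)$, average over the sphere, and apply \eqref{eq:jen} to $p_+^{d+\alpha}$. We obtain $\ell r^{d+\alpha}+\Psi_r(K)\ge m$, with equality only if $K=B$. \qed

\section{Symmetry breaking: proofs of Theorems~\ref{thm:fail} and~\ref{thm:egg}}
\label{sec:fail}

Let $0\le\alpha<1$. For the measure $F_\alpha$, a volume slightly above $\k_d2^{kd}$ cannot be reached by a slightly stronger generator, since the next available radius is $2^{k+1}$. The excess volume must come from a void. For $\tau>1$, let $\MM_\tau$ be the set of minimizers of $\Psi_1$ among convex bodies of volume at least $\k_d\tau^d$. It is nonempty and compact by Lemma~\ref{lem:cost}. The two theorems follow from three propositions.

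\begin{proposition}[Selection of the weight]\label{pr:sel}
Let $F=F_\alpha$, and let $\tau>1$ be sufficiently close to $1$. Under $\P_{\tau2^k}$, the distance from $2^{-k}Z$ to $\MM_\tau$ tends to zero in probability.
\end{proposition}

\begin{proposition}[Balls are not optimal]\label{pr:cap}
If $\tau>1$ is sufficiently close to $1$, then $\MM_\tau$ contains no ball.
\end{proposition}

\begin{proposition}[Planar minimizers]\label{pr:egg}
Let $d=2$ and $\alpha=0$. The area $|E_\lambda|$ is continuous and strictly increasing in $\lambda$, and it tends to $\pi$ as $\lambda\to0$. If $\lambda$ is sufficiently small and $|E_\lambda|=\pi\tau^2$, then $\MM_\tau$ consists of the rotations of $E_\lambda$ about the origin.
\end{proposition}

Proposition~\ref{pr:egg} is proved in Appendix~\ref{apx:egg}.

\begin{proof}[Proofs of Theorems~\ref{thm:fail} and~\ref{thm:egg}]
If $K_n$ converges to a convex body $K$ and $\vartheta^*(K_n)\to0$, then $K$ is a ball. By compactness and Proposition~\ref{pr:cap}, $\vartheta^*$ is therefore bounded away from zero on a neighbourhood of $\MM_\tau$. Since $\vartheta^*$ is scale invariant, Proposition~\ref{pr:sel} gives Theorem~\ref{thm:fail}.

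In the plane, Propositions~\ref{pr:sel} and~\ref{pr:egg} show that the laws of $2^{-k}Z$ under $\P_{\tau2^k}$ are tight, and that every limit law is concentrated on the rotations of $E_\lambda$. These laws are rotation invariant. The limit is therefore uniform on that orbit.
\end{proof}

\subsection{Proof of Proposition~\ref{pr:sel}}
Put $\varrho=1/\tau\in(1/2,1)$ and $R=\tau2^k$, with $k\ge1$. By \eqref{eq:ex}, $V(R)=R^{d+\alpha}$ and
\[
\frac{\psi(rR)}{V(R)}=
\begin{cases}
b\varrho^{d+\alpha},&\varrho/2<r\le\varrho,\\
b(2\varrho)^{d+\alpha},&\varrho<r\le1.
\end{cases}
\]
For $r\le\varrho/2$ we have $J(r)\ge J(1/2)=2b$. Put $I_*:=b\varrho^{d+\alpha}+J(\varrho)$. As $\tau\to1$ we have $J(\varrho)\to0$, and hence $I_*\to b$. So for $\tau$ close to $1$,
\[
I_*<\min\big\{2b,\ b(2\varrho)^{d+\alpha}\big\}.
\]
Since $J$ is nonincreasing, it follows that $I(R)=I_*$ for every $k$.

Proposition~\ref{pr:low} and \eqref{eq:heavy} now give $\P_R(H\le-R^2)\to0$. If $H>-R^2$ and $H\ne-4^k$, then almost surely $\sqrt{H_-}/R\le\varrho/2$, and so $\Lambda_R(H,Z)\ge2b>I_*$ on $A_R$. By Corollary~\ref{cor:var}, for every $\eta>0$,
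\[
\P_R\big(H=-4^k,\ \Psi_\varrho(Z/R)\le J(\varrho)+\eta\big)\longrightarrow1.
\]
By homogeneity, $\Psi_1(2^{-k}Z)$ converges in probability to the minimum of $\Psi_1$ among bodies of volume at least $\k_d\tau^d$. The compactness in Lemma~\ref{lem:cost}(ii) gives the claim. \qed

\subsection{Proof of Proposition~\ref{pr:cap}}
By \eqref{eq:Gsum},
\[
c\,x^{(\alpha+1)/2}\le G_1(1+x)\le Cx^{(\alpha+1)/2}\qquad\text{for }0<x\le1.
\]
Let $K$ be a ball of radius at least $\tau$, with any centre. Then $s_K\ge\tau$ on a hemisphere, and so
\begin{equation}\label{eq:ball}
\Psi_1(K)\ge c(\tau-1)^{(\alpha+1)/2}.
\end{equation}

Compare this with $L:=\conv(B\cup\{(1+x)e\})$, where $e$ is a unit vector and $0<x\le1$. Its support function is $\max\{1,(1+x)\langle e,\theta\rangle\}$. This is at most $1+x$, and it exceeds $1$ only on a cap of measure at most $Cx^{(d-1)/2}$. Hence $\Psi_1(L)\le Cx^{(d+\alpha)/2}$.

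The part of $L$ beyond the hyperplane $\{\langle u,e\rangle=1\}$ is a cone of height $x$ and base radius $\sqrt{x/(2+x)}$. Hence $|L|\ge\k_d+c\,x^{(d+1)/2}$. Choosing $x=C(\tau-1)^{2/(d+1)}$ gives $|L|\ge\k_d\tau^d$ and
\[
\Psi_1(L)\le C(\tau-1)^{(d+\alpha)/(d+1)}.
\]
For $\tau$ close to $1$ this is smaller than the bound in \eqref{eq:ball}, because
\[
\frac{d+\alpha}{d+1}-\frac{\alpha+1}2=\frac{(d-1)(1-\alpha)}{2(d+1)}>0.
\]
So no ball belongs to $\MM_\tau$. \qed

\appendix

\section{Proofs for Section~\ref{sec:pre}}
\label{apx:pre}

\begin{proof}[Proof of Lemma~\ref{lem:scal}]
Rescaling $\rho$ in \eqref{eq:void} gives $\Phi_{h_0-r^2R^2}(RK)/V(R)=\int G_r^R(s_K(\theta))\,\md\theta$, where
\[
G_r^R(p):=\int_0^\infty\rho^{d-1}\,\frac{N\big(h_0+R^2(2\rho p-\rho^2-r^2)\big)}{N(R^2)}\,\md\rho.
\]
Fix $r\in[0,1]$ and $|p|\le M$. For every $x\ne0$ we have $N(h_0+R^2x)/N(R^2)\to x_+^{\alpha/2}$. For $x>0$ this follows from regular variation and monotonicity, and for $x<0$ from $N(-\infty)=0$. On $\{\rho\le4M\}$, the ratio in the integrand is at most $N(h_0+R^2M^2)/N(R^2)$, which stays bounded. So this part of the integral converges to $G_r(p)$.

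For $\rho>4M$ and large $R$, the argument of $N$ is at most $-R^2\rho^2/4$. This part of the integral is therefore at most
\[
\frac1{N(R^2)}\int_0^\infty\rho^{d-1}N(-R^2\rho^2/4)\,\md\rho=\frac{2^d}{d\,V(R)}\int h_-^{d/2}\,F(\md h),
\]
which tends to zero. Thus $G_r^R(p)\to G_r(p)$ pointwise. The functions $G_r^R(p)$ are monotone in each of $r$ and $p$, and the limit is continuous by \eqref{eq:Gsum}. The convergence is therefore uniform on $[0,1]\times[-M,M]$.
\end{proof}

\section{Proofs for Section~\ref{sec:fail}}
\label{apx:egg}

We prove Proposition~\ref{pr:egg}. The main step is the one-dimensional lower bound familiar from the gradient theory of phase transitions \cite{Mod}. For $d=2$, $\alpha=0$ and $p\ge1$ we have
\[
G(p):=G_1(p)=2p\sqrt{p^2-1},\qquad G''(p)=\frac{p(4p^2-6)}{(p^2-1)^{3/2}}\quad(p>1).
\]
For $\lambda\in(0,1)$, put $m_\lambda:=(1-\lambda^2)^{-1/2}$ and
\[
W_\lambda(p):=\frac\lambda2G(p)-(p^2-1),\qquad S(\lambda):=2\int_1^{m_\lambda}\sqrt{W_\lambda(p)}\,\md p.
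\]
Under the substitution $p=(1-y^2)^{-1/2}$ we have
\begin{equation}\label{eq:sub}
G(p)=\frac{2y}{1-y^2},\qquad W_\lambda(p)=p^2y(\lambda-y),\qquad\md p=yp^3\,\md y.
\end{equation}
In particular, $W_\lambda$ is positive on $(1,m_\lambda)$ and vanishes at both endpoints.

\smallskip
\noindent\emph{The body $E_\lambda$.}
By \eqref{eq:sub}, the function $s$ in \eqref{eq:egg} satisfies $(s')^2=W_\lambda(s)$. It increases from $1$ to $m_\lambda$ and then decreases to $1$, so it is continuously differentiable on the whole circle. Differentiating gives $s''+s=\lambda G'(s)/4>0$ on the arc where $s>1$, while $s''+s=1$ on the complementary open arc. Hence $s$ is the support function of a convex body containing $B$.

By \eqref{eq:sub}, $S(\lambda)=2\int_0^\lambda y^{3/2}(\lambda-y)^{1/2}(1-y^2)^{-2}\,\md y$. Differentiating and substituting $y=\lambda\sin^2\phi$ gives
\begin{equation}\label{eq:Sprime}
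4S'(\lambda)=\int_0^\pi\Big(\frac{2y(\phi)}{1-y(\phi)^2}\Big)^2\md\phi.
\end{equation}
The right-hand side is strictly increasing in $\lambda$, so $S$ is strictly convex on $(0,1)$. For $\lambda\le1/2$ it equals $\Psi_1(E_\lambda)$, by \eqref{eq:egg} and \eqref{eq:sub}.

\smallskip
\noindent\emph{An inequality for bodies touching the disc.}
Let $L$ be a convex body with $\min s_L=1$ and $\max s_L=m_\mu$ for some $\mu\in(0,1)$. The area formula $|L|=\frac12\int(s_L^2-(s_L')^2)\,\md\theta$ gives
\[
\frac\mu2\Psi_1(L)-2(|L|-\pi)=\int\big((s_L')^2+W_\mu(s_L)\big)\,\md\theta\ge2\int|s_L'|\sqrt{W_\mu(s_L)}\,\md\theta\ge2S(\mu).
\]
The last step uses that $s_L$ passes from $1$ to $m_\mu$ and back. Therefore
\begin{equation}\label{eq:cal}
|L|-\pi\le\frac\mu4\Psi_1(L)-S(\mu).
\end{equation}
Equality holds exactly when $(s_L')^2=W_\mu(s_L)$ almost everywhere and $s_L$ is monotone on both arcs between a minimum point and a maximum point. This is the case for $E_\lambda$, so
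\[
|E_\lambda|-\pi=\lambda S'(\lambda)-S(\lambda).
\]
By strict convexity and \eqref{eq:Sprime}, this is continuous and strictly increasing, and it tends to zero with $\lambda$.

\smallskip
\noindent\emph{Identification of the minimizers.}
Let $|E_\lambda|=\pi\tau^2$ and $K\in\MM_\tau$. The body $L:=\conv(K\cup B)$ has the same cost as $K$ and no smaller area, so $L\in\MM_\tau$. We have $\Psi_1(L)\le\Psi_1(E_\lambda)=4S'(\lambda)$, which tends to zero with $\lambda$. On the other hand, the cost of a body containing a point of norm at least $\sqrt{3/2}$ is bounded below by a positive constant. So for small $\lambda$ we have $1\le s_L<\sqrt{3/2}$.

We claim that $\min s_L=1$. Otherwise, for small $z\ne0$ the support functions of $L\pm z$ take values in $(1,\sqrt{3/2})$, where $G$ is strictly concave. This gives $\Psi_1(L+z)+\Psi_1(L-z)<2\Psi_1(L)$, contradicting minimality.

Since $|L|>\pi$, we can write $\max s_L=m_\mu$ with $\mu\in(0,1)$. By \eqref{eq:cal} and the convexity of $S$,
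\[
|E_\lambda|-\pi\le|L|-\pi\le\frac\mu4\Psi_1(L)-S(\mu)\le\mu S'(\lambda)-S(\mu)\le\lambda S'(\lambda)-S(\lambda)=|E_\lambda|-\pi.
\]
Equality holds throughout. Thus $\mu=\lambda$ and $\Psi_1(L)=\Psi_1(E_\lambda)$, and equality holds in \eqref{eq:cal}.

The set $\{1<s_L<m_\lambda\}$ therefore consists of two arcs. On each of them $s_L$ solves $s'=\pm\sqrt{W_\lambda(s)}$, so up to rotation it agrees with one half of the profile \eqref{eq:egg}. These two arcs already contribute $\Psi_1(E_\lambda)$ to the cost. Hence the arc $\{s_L=m_\lambda\}$ between them is a single point, and $L$ is a rotation of $E_\lambda$. Finally, $K\su L$ and $|K|\ge|E_\lambda|=|L|$ imply $K=L$. Since $\MM_\tau$ is nonempty and rotation invariant, the proof is complete. \qed

\end{document}
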